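\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\noindent {\sl Proof}. ~ }
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the Shear Stress Estimates\\ for a Small Fiber between Two Large Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim and Yun showed that a stiff fiber of small size $r$, lying between two large fibers or protruding from one of them, raises the shear stress in a gap of width $\ep$ to the order $1/\sqrt{r\ep}$. We give one short proof of their lower and upper bounds in all four of their configurations, circular or not. It uses a logarithmic barrier, Green's identity and a linear system with at most two unknowns, and it needs no earlier result on a pair of fibers. The proof gives the exact order of the stress whenever $\ep/r$ is small. For large fibers of unit size, this order is $1/\sqrt{r\ep}$ precisely when the gaps are $O(r^2)$.
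\end{abstract}

MSC-class: 35J25, 74E30

\section{Introduction}

Shear stress in a composite concentrates where stiff fibers nearly touch. Between two fibers of unit size at distance $\ep$, it is of order $1/\sqrt\ep$. Lim and Yun \cite{LY} found that a third fiber of small size $r$, or a lump of that size on one of the two, changes the order to $1/\sqrt{r\ep}$. The purpose of this paper is to prove their theorems by a short and self-contained argument.

Under anti-plane shear the displacement is harmonic outside the cross-sections, which act as perfect conductors, and the stress is its gradient. The rate $\ep^{-1/2}$ was obtained for two disks by Budiansky and Carrier \cite{BC} and Ammari et al.\ \cite{AKL,AKLLL}, and for general shapes by Yun \cite{Y,Y2}. Bao, Li and Yin \cite{BLY,BLY2} treated all dimensions and any number of inclusions of comparable size. For finite positive conductivities the gradient stays bounded, as shown by Li and Vogelius \cite{LV}. Li and Weinkove \cite{LW} recently reproved this for two disks by the maximum principle.

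The proof in \cite{LY} treats the lump and the detached fiber separately. It compares an auxiliary potential with several two-conductor potentials, and relies on the Poisson kernel bounds of \cite{Y,Y2} and the gradient estimates of \cite{BLY}. None of this is needed here. We write down the exact linear system for the potential differences and estimate its entries directly.

Let $D_1,\dots,D_L$ be the closed cross-sections, where $L=2$ or $3$. Let $K$ be their union and $\Om=\RR^2\setminus K$. For an entire harmonic function $H$, the potential $u$ solves
\begin{equation}\label{eq:main}
\left\{
\begin{array}{ll}
\Delta u=0 &\mbox{in }\Om,\\
u(x)-H(x)=O(|x|^{-1}) &\mbox{as }|x|\to\infty,\\
u=\mbox{constant} &\mbox{on each }\p D_l,\\
\int_{\p D_l}\p_\nu u\,dS=0 &\mbox{for each }l,
\end{array}\right.
\end{equation}
where $\nu$ points into $\Om$. We start with three closed disks $K_1,K_2,K_3$ of radii $r_1,r_2,r_3$, centered on the $x_1$-axis in this order. Put
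$$r=r_2,\qquad R=\frac{r_1r_3}{r_1+r_3},\qquad \ep_1=\dist(K_1,K_2),\qquad \ep_2=\dist(K_2,K_3),$$
and $\ep=\ep_1+\ep_2$. The origin is the midpoint of the gap between $K_1$ and $K_2$, and we assume $\ep_1>0$ and $\ep\ll r\ll r_1\simeq r_3$. There are two cases.
\begin{itemize}
\item[(A)] The small disk protrudes from $K_3$. Here $\ep_2=0$, $\dist(K_1,K_3)\simeq r$, and the conductors are $D_1=K_1$ and $D_2=K_2\cup K_3$.
\item[(B)] The small disk is detached. Here $\ep_2>0$ and $D_l=K_l$ for $l=1,2,3$.
\end{itemize}
The constants in $\lesssim$, $\gtrsim$ and $\simeq$ below depend only on those in the two hypotheses $r_1\simeq r_3$ and $\dist(K_1,K_3)\simeq r$. The sign $\ll$ means that the ratio is below a small constant with the same dependence. Define
\begin{equation}\label{eq:lambda}
\lambda=\frac{R}{\sqrt r}\,\Bigl(1+\frac{\sqrt{R\ep}}{r}\Bigr)^{-1}.
\end{equation}
Let $N$ be the supremum of $|\nabla H|$ within distance $4R$ of the convex hull of $K$; it makes the dependence on $H$ explicit. Finally, let $\Om_R=\{x\in\Om:\dist(x,K)\le R\}$ and
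\begin{align*}
\Gamma_1&=\{x\in\Om_R:\dist(x,K_3)\ge\tfrac14\dist(K_1,K_3)\},\\
\Gamma_2&=\{x\in\Om_R:\dist(x,K_1)\ge\tfrac14\dist(K_1,K_3)\}.
\end{align*}
These two sets cover $\Om_R$, and $\Gamma_i$ contains the narrow region between $K_i$ and $K_{i+1}$.

\begin{thm}[Case A: a circular lump]\label{thm:A}
For $H=x_1$,
$$u|_{\p D_2}-u|_{\p D_1}\simeq\lambda\sqrt\ep,$$
and $|\nabla u|\gtrsim\lambda/\sqrt\ep$ at some point of the shortest segment from $D_1$ to $D_2$. For every entire harmonic $H$,
$$|\nabla u|\lesssim N\lambda/\sqrt\ep\quad\mbox{in }\Om_R.$$
\end{thm}

\begin{thm}[Case B: a detached circular fiber]\label{thm:B}
Let $i=1$ or $2$. For $H=x_1$,
$$u|_{\p D_{i+1}}-u|_{\p D_i}\simeq\lambda\sqrt{\ep_i},$$
and $|\nabla u|\gtrsim\lambda/\sqrt{\ep_i}$ at some point of the shortest segment from $D_i$ to $D_{i+1}$. For every entire harmonic $H$,
$$|\nabla u|\lesssim N\lambda/\sqrt{\ep_i}\quad\mbox{in }\Gamma_i.$$
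\end{thm}

\begin{rem}\label{rem:range}\rm
Theorems 1.1--1.4 of \cite{LY} (we follow the arXiv version) have $R/\sqrt r$ in place of $\lambda$. Their upper bounds follow from ours, since $\lambda\le R/\sqrt r$. Their lower bounds follow, with constants independent of the radii, whenever $\ep\lesssim r^2/R$, since then $\lambda\simeq R/\sqrt r$. In particular, they hold once the gaps are small enough for the given radii.

The hypothesis $\ep\ll r$ of \cite{LY} must be read in this sense, because smallness of $\ep/r$ alone does not suffice. For $R=1$ and $\ep=r^{3/2}$ we have $\lambda\simeq r^{-1/4}$, so our upper bounds exclude any lower bound with the factor $r^{-1/2}$.
\end{rem}

Section 2 decomposes $u$ and bounds the gradient of each part. Section 3 derives the linear system and estimates its entries, and Section 4 solves it. The decomposition and the system are those of Bao, Li and Yin \cite{BLY,BLY2}. The view of narrow gaps as resistors in a network goes back to Keller \cite{K}; see also \cite{BK,G}. The reciprocity formula \eqref{eq:recip} is a form of Yun's identity \cite{Y}, and the use of its sign for $H=x_1$ comes from \cite{LY}. The barrier is classical. The saving comes mainly from two short steps that replace the two-conductor theory: a Caccioppoli-type identity that isolates one gap (Lemma \ref{lem:c}), and a test with two mirror-image point charges (Lemma \ref{lem:q}).

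\subsubsection*{Cross-sections of general shape}

Now let $K_1,K_2,K_3$ be closed Jordan domains with $C^2$ boundaries, and let $r$ and $R$ be two lengths. Define $\ep_1,\ep_2,\ep,\lambda,N,\Om_R,\Gamma_i$ as before, and assume $\ep_1>0$ and $\ep\ll r\ll R$.
\begin{itemize}
\item[(C)] $K_2$ meets $K_3$, and the conductors are $D_1=K_1$ and $D_2=K_2\cup K_3$. We call $(1,2)$ and $(1,3)$ the \emph{facing pairs}.
\item[(D)] $\ep_2>0$, and $D_l=K_l$ for $l=1,2,3$. The facing pairs are $(1,2)$, $(1,3)$ and $(3,2)$.
\end{itemize}
Write $\rho_1=\rho_3=R$ and $\rho_2=r$. For a fixed $\kappa\in(0,1)$ we assume the following.
\begin{itemize}
\item[(G1)] Each $K_j$ is a union of closed disks of radius $\kappa\rho_j$, has perimeter at most $\rho_j/\kappa$, and meets the disk $B(0,r/\kappa)$.
\item[(G2)] $K_1\subset\{x_1\le0\}$, $K_2\cup K_3\subset\{x_1\ge0\}$, and $\dist(K_1,K_3)\ge\kappa r$.
\item[(G3)] For each facing pair $(i,j)$, the curve $\p K_j$ has an arclength parametrization $x(s)$, on an interval centered at $0$, with $\dist(x(s),K_i)\ge\kappa s^2/\rho_j$.
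\end{itemize}
These are the hypotheses of \cite{LY} in quantitative form. There $R=1$, the shapes of $K_1$ and $K_3$ are fixed, and $K_2$ is a fixed shape scaled by $r$. Condition (G1) then follows from $C^2$ regularity after a vertical translation, and (G2) is the placement used there. Condition (G3) expresses strict convexity in the narrow region, in the usual sense: the curvatures are positive near the closest points, and the rest of $\p K_j$ is at distance $\gtrsim\rho_j$ from $K_i$.

\begin{thm}[Cases C and D: general shapes]\label{thm:CD}
Assume {\rm(G1)--(G3)}. The conclusions of Theorem \ref{thm:A} hold in Case {\rm(C)}, and those of Theorem \ref{thm:B} hold in Case {\rm(D)}. All constants, including those in $\ll$, depend only on $\kappa$.
\end{thm}

The disks of Cases (A) and (B) clearly satisfy (G1) and (G2). They also satisfy (G3): if $x(0)$ is the point of $K_j$ closest to $K_i$, then
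$$\dist(x(s),K_i)\ge r_j\bigl(1-\cos(s/r_j)\bigr)\ge 2s^2/(\pi^2r_j).$$
It is therefore enough to prove Theorem \ref{thm:CD}.

\section{Preliminary}

By scaling we take $R=1$. Write $d_j(x)=\dist(x,K_j)$. Condition (G1) gives
\begin{equation}\label{eq:geom}
K_2\subset B(0,2r/\kappa),\qquad d_i\lesssim\rho_j\ \mbox{ on }K_j\quad\mbox{for all }i,j.
\end{equation}

\subsection{Decomposition of the solution}

For $i=1,3$, let $\vp_i$ be the bounded continuous function on $\RR^2$ that is harmonic in $\Om$, equals $1$ on $K_i$, and vanishes on the rest of $K$. Then $0\le\vp_i\le1$. Let $g$ be the bounded continuous function that is harmonic in $\Om$ and equals $H$ on $K$. These functions are harmonic at infinity, so their gradients are $O(|x|^{-2})$. Put $u_0=H-g$, which vanishes on $K$.

Extend $u$ by constants to the conductors. Let $U_j$ be its value on $K_j$, and put $\delta_i=U_{i+1}-U_i$. Since $u-u_0$ is bounded and harmonic in $\Om$, its boundary values determine it:
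\begin{equation}\label{eq:rep}
u=u_0+U_2-\delta_1\vp_1+\delta_2\vp_3.
\end{equation}
In Case (C) we have $\delta_2=0$, and everything involving $\vp_3$ is to be omitted.

\subsection{A barrier}

\begin{lem}\label{lem:barrier}
Let $x\in\RR^2$, $j\in\{1,2,3\}$ and $0<s\le\kappa\rho_j+d_j(x)$. Suppose that $w$ is continuous in $B=B(x,s)$, harmonic in $B\cap\Om$, zero on $B\cap K$, and $|w|\le M$ in $B$. Then $|w(x)|\lesssim Md_j(x)/s$. If moreover $d_j(x)=\dist(x,K)>0$, then $|\nabla w(x)|\lesssim M/s$.
\end{lem}

\pf Put $d=d_j(x)$. If $d\ge s/8$, the first claim is trivial, and the second is the interior gradient estimate in $B(x,s/8)$.

Let $d<s/8$ and $t=s/4$, so that $t\le\kappa\rho_j$. By (G1), the point of $K_j$ nearest to $x$ lies in a closed disk of radius $t$ contained in $K_j$. If $z$ is its center, then
$$B(x,d)\subset B(z,t+2d)\subset\overline{B(z,2t)}\subset B.$$
The function $|w|$ is subharmonic in $B$ and vanishes for $|y-z|\le t$. By the maximum principle,
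$$|w(y)|\le M\log_2(|y-z|/t)\quad\mbox{for }t\le|y-z|\le2t.$$
Hence $|w(y)|\lesssim Md/s$ for $|y-x|\le d$. This gives the first claim, and the interior gradient estimate in $B(x,d)$ gives the second. \qed

\begin{lem}\label{lem:grad}
Let $x\in\Om$, and choose $j$ with $d_j(x)=\dist(x,K)$. Then
\begin{itemize}
\item[\rm(i)] $|\nabla\vp_i(x)|\lesssim1/\min\{d_i(x),\rho_j\}$;
\item[\rm(ii)] $|\nabla\vp_1(x)|\lesssim1/\ep_1$ and $|\nabla\vp_3(x)|\lesssim1/\ep_2$;
\item[\rm(iii)] $|\nabla u_0(x)|\lesssim N$ if $x\in\Om_R$.
\end{itemize}
\end{lem}

\pf For (i), apply Lemma \ref{lem:barrier} to $\vp_i$ with $s=\min\{d_i(x),\kappa\rho_j\}$.

For (ii), the open disk $B(x,\ep_1/2)$ cannot meet both $K_1$ and $K_2\cup K_3$. So the lemma applies in this disk to $\vp_1$ or to $1-\vp_1$. The same argument works for $\vp_3$.

For (iii), we may subtract a constant from $H$ so that it vanishes at a point of $K$; this does not change $u_0$. Within distance $4$ of $K$ we then have $|H|\lesssim N$, and $|g|\lesssim N$ by the maximum principle. The lemma with the body $K_1$ and $s=\kappa$ gives $|u_0|\lesssim Nd_1$ within distance $3$ of $K$. Now take $s=\kappa\rho_j+d_j(x)\le2$. By \eqref{eq:geom} we have $d_1\lesssim s$ in $B(x,s)$. A second use of the lemma, with $M\lesssim Ns$, proves (iii). \qed

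\section{The linear system for the potential differences}

By Lemma \ref{lem:grad}, the functions $u_0$ and $\vp_i$ are locally Lipschitz in $\RR^2$. Near each point of $K$, each of them is a constant plus a difference $w^+-w^-$ of subharmonic functions. So their Laplacians are measures on $\p\Om$, and Green's identities apply. Off $\p K_2\cap\p K_3$, the density of such a measure with respect to arclength is the normal derivative.\footnote{The set $\p K_2\cap\p K_3$ needs no regularity assumption. The Laplacian of a subharmonic function with Lipschitz constant $\Lambda$ gives mass $O(\Lambda t)$ to disks of radius $t$. Its density is therefore $O(\Lambda)$ on that set too, which is all we use.}

Put $\mu_i=\Delta\vp_i$. This measure is nonpositive on $K_i$ and nonnegative on the rest of $K$, and its total mass is zero. Define
$$c_{ij}=\mu_i(K_j)\quad\mbox{for facing pairs }(i,j),\qquad q_l=-\int_{\p K_l}\p_\nu u_0\,dS,$$
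where $l=1$ in Case (C) and $l=1,2$ in Case (D). We insert \eqref{eq:rep} into the flux conditions of \eqref{eq:main}. In Case (C), the condition on $\p K_1$ reads
\begin{equation}\label{eq:sysC}
\mu_1(K_2\cup K_3)\,\delta_1=q_1.
\end{equation}
In Case (D), Green's identity gives $\mu_3(K_1)=c_{13}$, and the conditions on $\p K_1$ and $\p K_2$ read
\begin{equation}\label{eq:sysD}
c_{12}\delta_1+c_{13}(\delta_1+\delta_2)=q_1,\qquad c_{32}\delta_2-c_{12}\delta_1=q_2.
\end{equation}

\subsection{The coefficients}

\begin{lem}\label{lem:c}
We have $c_{12}\simeq\sqrt{r/\ep_1}$, $c_{13}\simeq1/\sqrt r$ and, in Case {\rm(D)}, $c_{32}\simeq\sqrt{r/\ep_2}$.
\end{lem}

\pf Fix a facing pair $(i,j)$, and put $e=\dist(K_i,K_j)$ and $\rho=\rho_j$. For the pair $(1,3)$ we have $e\simeq r$. So in every case $e/\rho$ is small, and the claim is that $c_{ij}\simeq\sqrt{\rho/e}$.

By Lemma \ref{lem:grad}(i) and \eqref{eq:geom}, the density of $\mu_i$ on $\p K_j$ is $\lesssim1/d_i$. Since $d_i\ge e$ there, (G3) gives
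$$c_{ij}\lesssim\int_{\RR}\frac{ds}{e+s^2/\rho}=\pi\sqrt{\rho/e}.$$

For the lower bound we use a cutoff $\eta$ that vanishes on the third body. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Let $z\in K_i$ and $z'\in K_j$ satisfy $|z-z'|=e$, and set
$$\eta(x)=\chi\Bigl(\frac{4(x-z)}{\kappa r}\Bigr)\ \mbox{ if }j=2,\qquad
\eta(x)=1-\chi\Bigl(\frac{\kappa x}{2r}\Bigr)\ \mbox{ if }j=3.$$
By (G2) and \eqref{eq:geom}, $\eta$ vanishes on the third body. By scale invariance, $\int|\Delta\eta|=\int|\Delta\chi|$. The function $w=1-\vp_i$ is $0$ on $K_i$ and $1$ on the rest of $K$, and $\frac12\Delta(w^2)=|\nabla\vp_i|^2-w\mu_i$. Integrating against $\eta$, we get
\begin{equation}\label{eq:cacc}
\int\eta|\nabla\vp_i|^2\,dx=\int\eta w\,d\mu_i+\frac12\int w^2\Delta\eta\,dx\le c_{ij}+C.
\end{equation}

Take closed disks of radius $\kappa\rho$ in $K_i$ and $K_j$ that contain $z$ and $z'$. Join them by the segments parallel to $[z,z']$ at offsets $|t|\le\sqrt{\rho e}$. Each segment has length at most $e+2t^2/(\kappa\rho)\lesssim e$, and $\vp_i$ changes by $1$ along it. By the Cauchy--Schwarz inequality, the integral of $|\nabla\vp_i|^2$ along it is $\gtrsim1/e$.

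If $j=2$, then $\eta=1$ on all these segments, because they lie within $O(\sqrt{re})$ of $z$ and $e\ll r$. If $j=3$, then $\eta=1$ on all of them except for an interval of offsets of length $O(r)$, which is small compared with $\sqrt{\rho e}\simeq\sqrt r$. Integrating in $t$, we find that the left side of \eqref{eq:cacc} is $\gtrsim\sqrt{\rho e}/e=\sqrt{\rho/e}$. This is large, so it absorbs the constant $C$. \qed

\subsection{The right-hand sides}

\begin{lem}\label{lem:q}
We have $|q_1|\lesssim N$ and, in Case {\rm(D)}, $|q_2|\lesssim Nr$. If $H=x_1$, then $q_1\gtrsim1$.
\end{lem}

\pf The upper bounds follow from Lemma \ref{lem:grad}(iii) and the perimeter bound in (G1).

Let $H=x_1$. Since $\Delta g=-\Delta u_0$, Green's identity gives
\begin{equation}\label{eq:recip}
q_1=\int\vp_1\,\Delta g=\int g\,d\mu_1=\int x_1\,d\mu_1=\int|x_1|\,d|\mu_1|.
\end{equation}
The last equality holds because $x_1$ and $\mu_1$ have the same sign on each body, by (G2).

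Put $p=(\kappa,0)$. By (G1) and (G2), $K_3$ contains a disk of radius $\kappa$ whose center $y$ satisfies $y_1\ge\kappa$ and $|y|\le\kappa+r/\kappa$. Thus $|y-p|^2\le|y|^2-\kappa^2\lesssim r$, and so $B(p,\kappa/2)\subset K_3$. In the same way $B(-p,\kappa/2)\subset K_1$. Consider the potential of two opposite charges at these mirror-image points,
$$G(x)=\log|x+p|-\log|x-p|.$$
On $\p\Om$ we have $|x\pm p|\ge\kappa/2$, while $|x+p|^2-|x-p|^2=4\kappa x_1$. Hence $|G|\le8|x_1|/\kappa$ there. By Green's identity and \eqref{eq:recip},
$$2\pi=2\pi\bigl(\vp_1(-p)-\vp_1(p)\bigr)=\int G\,d\mu_1\le\frac8\kappa\,q_1.$$
This proves the lower bound. \qed

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:CD}}

Since $R=1$, we have $\lambda=\sqrt r/(r+\sqrt\ep)$.

\subsection{The potential differences and the lower bounds}

In Case (C), Lemma \ref{lem:c} gives
$$\mu_1(K_2\cup K_3)\simeq c_{12}+c_{13}\simeq\frac1{\lambda\sqrt\ep}.$$
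By \eqref{eq:sysC}, $\delta_1$ is $q_1$ times a positive factor comparable to $\lambda\sqrt{\ep}$.

In Case (D), put
$$\alpha=\frac{c_{13}}{c_{12}}\simeq\frac{\sqrt{\ep_1}}r,\qquad\beta=\frac{c_{13}}{c_{32}}\simeq\frac{\sqrt{\ep_2}}r.$$
The solution of \eqref{eq:sysD} is
$$\delta_1=\frac{q_1-\beta q_2}{c_{12}(1+\alpha+\beta)},\qquad
\delta_2=\frac{q_1+(1+\alpha)q_2}{c_{32}(1+\alpha+\beta)}.$$
The denominator of $\delta_i$ is comparable to $1/(\lambda\sqrt{\ep_i})$. Both numerators are $q_1+O(N\sqrt r)$, because $|q_2|\lesssim Nr$ and $\ep\le r$.

Since $r$ is small, Lemma \ref{lem:q} now gives, in both cases,
\begin{equation}\label{eq:delta}
|\delta_i|\lesssim N\lambda\sqrt{\ep_i}\ \mbox{ for every }H,\qquad
\delta_i\simeq\lambda\sqrt{\ep_i}\ \mbox{ for }H=x_1.
\end{equation}
A shortest segment from $D_i$ to $D_{i+1}$ has length $\ep_i$, and its interior lies in $\Om$ by (G2). For $H=x_1$, the mean value theorem gives a point of it where $|\nabla u|\ge\delta_i/\ep_i\gtrsim\lambda/\sqrt{\ep_i}$.

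\subsection{The upper bounds}

In Case (D), Lemma \ref{lem:grad}(i) gives $|\nabla\vp_3|\lesssim1/r$ in $\Gamma_1$. By \eqref{eq:rep}, \eqref{eq:delta} and the other two parts of that lemma,
$$|\nabla u|\lesssim N+\frac{|\delta_1|}{\ep_1}+\frac{|\delta_2|}r
\lesssim N\Bigl(1+\frac\lambda{\sqrt{\ep_1}}+\frac{\lambda\sqrt{\ep_2}}r\Bigr)
\lesssim\frac{N\lambda}{\sqrt{\ep_1}}\quad\mbox{in }\Gamma_1.$$
The last step uses $\lambda\gtrsim1$ and $\sqrt{\ep_1\ep_2}\le r$. Exchanging the roles of $\vp_1$ and $\vp_3$ gives the bound in $\Gamma_2$. In Case (C) the term with $\delta_2$ is absent, and the estimate holds in all of $\Om_R$. This proves Theorem \ref{thm:CD}, and with it Theorems \ref{thm:A} and \ref{thm:B}. \qed

\begin{thebibliography}{99}

\bibitem{AKL} {\sc H. Ammari, H. Kang, and M. Lim}, {\em Gradient estimates for solutions to the conductivity problem}, Math. Ann., 332 (2005), pp.~277--286.

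\bibitem{AKLLL} {\sc H. Ammari, H. Kang, H. Lee, J. Lee, and M. Lim}, {\em Optimal estimates for the electric field in two dimensions}, J. Math. Pures Appl., 88 (2007), pp.~307--324.

\bibitem{BLY} {\sc E.S. Bao, Y.Y. Li, and B. Yin}, {\em Gradient estimates for the perfect conductivity problem}, Arch. Rational Mech. Anal., 193 (2009), pp.~195--226.

\bibitem{BLY2} {\sc E.S. Bao, Y.Y. Li, and B. Yin}, {\em Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations, 35 (2010), pp.~1982--2006.

\bibitem{BK} {\sc L. Berlyand and A. Kolpakov}, {\em Network approximation in the limit of small interparticle distance of the effective properties of a high-contrast random dispersed composite}, Arch. Rational Mech. Anal., 159 (2001), pp.~179--227.

\bibitem{BC} {\sc B. Budiansky and G.F. Carrier}, {\em High shear stresses in stiff fiber composites}, J. Appl. Mech., 51 (1984), pp.~733--735.

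\bibitem{G} {\sc Y. Gorb}, {\em Singular behavior of electric field of high contrast concentrated composites}, arXiv:1401.6556.

\bibitem{K} {\sc J.B. Keller}, {\em Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders}, J. Appl. Phys., 34 (1963), pp.~991--993.

\bibitem{LV} {\sc Y.Y. Li and M. Vogelius}, {\em Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Rational Mech. Anal., 153 (2000), pp.~91--151.

\bibitem{LW} {\sc Y.Y. Li and B. Weinkove}, {\em Composite media, almost touching disks and the maximum principle}, arXiv:2507.02077.

\bibitem{LY} {\sc M. Lim and K. Yun}, {\em Strong influence of a small fiber on shear stress in fiber-reinforced composites}, arXiv:0810.4631; J. Differential Equations, 250 (2011), pp.~2402--2439.

\bibitem{Y} {\sc K. Yun}, {\em Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape}, SIAM J. Appl. Math., 67 (2007), pp.~714--730.

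\bibitem{Y2} {\sc K. Yun}, {\em Optimal bound on high stresses occurring between stiff fibers with arbitrary shaped cross-sections}, J. Math. Anal. Appl., 350 (2009), pp.~306--312.

\end{thebibliography}
\end{document}
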